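\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Aut}{{\rm Aut}}
\begin{document}
\title[Families with general discriminant]{Base spaces of smooth families with general discriminant}
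\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $U$ be a complex quasi-projective manifold, written as the complement of a reduced simple normal crossing divisor $S$ in a projective manifold $Y$. A {\it family} over $U$ will be a smooth projective morphism $f:V\to U$ with connected fibres, whose geometric generic fibre has a good minimal model. Thus the fibres may be of general type, or have a semi-ample canonical sheaf. The family is {\it isotrivial} if its birational variation $\Var(f)$ is zero. For canonically polarized fibres this means that the map from $U$ to the moduli scheme is constant.

The main theorem of Viehweg and Zuo in \cite[1.4]{VZ1} constructs positive subsheaves of $S^m(\Omega^1_Y(\log S))$ from the variation of a family. Together with vanishing theorems it excludes families over several kinds of manifolds defined by $\ell$ hypersurfaces in an $N$-dimensional ambient space. One needs $\ell<\frac N2$ for open complete intersections in $\P^N$, and $\ell<N$ for complements of divisors in $\P^N$, in tori and in abelian varieties \cite[0.1 and 0.2]{VZ1}. Viehweg and Zuo ask whether the latter bound is necessary, and they leave open the complement of two plane curves \cite[7.4]{VZ1}. There the vanishing theorem fails, so forms with poles along all of $S$ give no contradiction.

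We will strengthen their main theorem by showing that, in dimension at least two, general components of $S$ can be deleted from the polar divisor (see \ref{main}). For very general hypersurfaces this removes all the bounds on $\ell$.

\begin{theorem}[see section \ref{sci}]\label{A}
Let $H_1,\ldots,H_\ell\subset\P^N$ be very general hypersurfaces of arbitrary degrees. For $0\le r\le\ell$ put
$$
Y=\bigcap_{i=r+1}^\ell H_i\qquad\mbox{and}\qquad U=Y\setminus\bigcup_{i=1}^rH_i,
$$
where $Y=\P^N$ for $r=\ell$. If $\dim(U)\ge2$, then every family over $U$ is isotrivial.
\end{theorem}

``Very general'' means that the coefficients are algebraically independent over a field of definition of the remaining data, in \ref{A} over $\Q$. As in \cite{VZ1}, up to $N-1$ components of the boundary may be arbitrary.

\begin{theorem}[see section \ref{stor}]\label{B}
Let $Y$ be a smooth projective toric variety with toric boundary $D_0$, or an abelian variety with $D_0=0$, and let $N=\dim(Y)\ge2$. Let $D=D_0+S_1+\cdots+S_q$ be a reduced simple normal crossing divisor, with $S_i$ irreducible and $q<N$. Let $H_1,\ldots,H_\ell$ be very general members of very ample linear systems, each of which contains a divisor supported in $D$. Then for every family $f$ over $Y\setminus(D+H_1+\cdots+H_\ell)$:
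\begin{enumerate}
\item[a)] $\Var(f)\le\kappa(\sL)$ for some invertible sheaf $\sL$ on $Y$ which is not big. In particular $\Var(f)<N$.
\item[b)] If all $S_i$ are ample, then $f$ is isotrivial.
\end{enumerate}
\end{theorem}

One general parameter for each component is in fact enough. If the Hilbert polynomial is fixed, one also obtains examples over $\Q$.

\begin{theorem}[see section \ref{stor}]\label{C}
Let $g_1,\ldots,g_\ell$ be non-constant polynomials in $N\ge2$ variables, whose leading forms define a reduced simple normal crossing divisor in $\P^{N-1}$. For $c\in\C^\ell$ let $U_c\subset\C^N$ be the set where $g_i\ne c_i$ for all $i$.
\begin{enumerate}
\item[a)] For very general $c$ every family over $U_c$ is isotrivial.
\item[b)] Fix a polynomial $h$. If each $|c_i|$ is sufficiently large in terms of $h$, the $g_j$ and $c_1,\ldots,c_{i-1}$, then every family over $U_c$ of canonically polarized manifolds with Hilbert polynomial $h$ is isotrivial.
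\end{enumerate}
\end{theorem}

Nothing is assumed on the dimension of the fibres or on their periods. For fibres satisfying a local Torelli theorem such statements are known for all normal crossing divisors in $\P^N$, because the complement has an abelian fundamental group. This is pointed out in \cite{VZ1}, and \cite{LSZ} proposes a conjectural picture without Torelli theorems. We do not reach that generality here: the question of Viehweg and Zuo for special divisors remains unanswered (see \ref{open}).

The construction in \cite{VZ1} has been extended to fibres with good minimal models by Popa and Schnell \cite{PS}, and more recently to strata of compact moduli spaces \cite{She} and to stacks \cite{CZ}. Campana and P\u aun \cite{CP} deduced from it that the base of a family of maximal variation is of log general type, and Taji \cite{Taj} excluded special bases. Hyperbolicity properties of the base are proved in \cite{VZ2}, \cite{TY}, \cite{BPW} and \cite{Den}. These necessary conditions do not imply the theorems above. The complement of many general hyperplanes in $\P^N$, for example, satisfies all of them.

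\section{Differential forms without poles along general components}\label{smain}

Symmetric powers of torsion free sheaves are taken reflexive, and ``generically generated'' and ``big'' are used as in \cite[1.1]{VZ1}.

\begin{definition}
For a torsion free sheaf $\sP\neq0$ on a projective manifold $Y$ and for $\sL\in\Pic(Y)_\Q$ we write $\sP\succeq\sL$ if there is an ample invertible sheaf $\sA$ such that $S^a(\sP)\otimes\sL^{-a}\otimes\sA$ is generically generated for all sufficiently divisible $a$.
\end{definition}

If $\sL$ is ample, this implies that $\sP$ is big.

\begin{assumptions}\label{ass}
Let $D$ be a reduced simple normal crossing divisor in a projective manifold $Y$, and let $g_1,\ldots,g_\ell$ be non-constant regular functions on $Y\setminus D$. Let all of this be defined over a countable algebraically closed field $k\subset\C$. For $c_1,\ldots,c_\ell\in\C$, algebraically independent over $k$, let $H_i$ be the zero divisor of $g_i-c_i$ on $Y$. We assume:
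\begin{enumerate}
\item[a)] $S_c=D+H_1+\cdots+H_\ell$ is a reduced simple normal crossing divisor.
\item[b)] $H_i$ meets every component of the polar divisor of $g_i$.
\end{enumerate}
\end{assumptions}

Condition b) is automatic if $\dim(Y)\ge2$ and the $H_i$ are ample. The group $\Aut(\C/k)$ acts transitively on the algebraically independent tuples $c$. So a) and b) hold for all of them if they hold for one.

\begin{theorem}\label{main}
Under the assumptions \ref{ass} let $f$ be a family of $n$-dimensional manifolds over $Y\setminus S_c$.
\begin{enumerate}
\item[i)] If $\Var(f)=\dim(Y)$, then $S^m(\Omega^1_Y(\log D))$ has a big coherent subsheaf for some $0<m\le n$.
\item[ii)] In general there are $\sL\in\Pic(Y)_\Q$ with $\kappa(\sL)\ge\Var(f)$, some $m\ge0$ and a subsheaf $\sP\subset S^m(\Omega^1_Y(\log D))$ with $\sP\succeq\sL$.
\end{enumerate}
\end{theorem}

The point is that $D$ appears in place of $S_c$. For $\ell=0$ part i) gives back parts ii), iii) and iv) of \cite[1.4]{VZ1}. Part ii) is a numerical analogue of the remaining part; it does not assert the existence of an invertible subsheaf with sections. By \cite{CP}, $\omega_Y(D)$ is big as soon as a tensor power of $\Omega^1_Y(\log D)$ has a big invertible subsheaf. Hence:

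\begin{corollary}
In the situation of \ref{main}, i), already $Y\setminus D$ is of log general type.
\end{corollary}

Condition \ref{ass}, b), can not be dropped. The curves $y^2=u(u-x)(u-c)$ form a non-isotrivial family over $\C^*\setminus\{c\}$ for every $c\neq0$, although $\Omega^1_{\P^1}(\log(0+\infty))$ is trivial. Products with complete families give such examples in every dimension.

\begin{problem}\label{open}
Does \ref{main} hold for all $c\in\C^\ell$ for which a) and b) in \ref{ass} are satisfied?
\end{problem}

\noindent{\bf Notations.} For a function or distribution $u$ and a vector field $v$, constant in some chart, $L_vu=\sum u_{i\bar j}v_i\bar v_j$ is the Levi form. We abbreviate ``plurisubharmonic'' to ``psh''. The Kobayashi--Royden length of a tangent vector $v$ of a complex manifold $W$ is $|v|_W$. It is upper semicontinuous \cite{Roy} and decreases under holomorphic maps. On the unit disc $\Delta$ and on $\Delta^*$ one has
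$$
|\partial_z|_\Delta=\frac1{1-|z|^2},\qquad |\partial_z|_{\Delta^*}=\frac1{|z|\cdot|\log|z|^2|}.
$$
The {\it area} in $W$ of a curve with coordinate $z$ is the integral of $|\partial_z|_W^2$ for the Lebesgue measure $d\lambda$. Finally $C_n=n(n+1)$.

\medskip
\noindent{\bf Outline of the proof of \ref{main}.} As in \cite{VZ1}, a root $\alpha$ of a twisted pluricanonical form is a section of a Higgs bundle $(E,\theta)$. In section \ref{shiggs} we bound the Hodge norms of the iterates $\theta^k\alpha$ by the Kobayashi metric. In section \ref{ssys} we keep only these norms and the inequalities between them. Such systems of seminorms have limits, and they produce subsheaves of $S^m(\Omega^1_Y(\log D))$ provided they grow slowly along $D$.

Conjugating $f$ by automorphisms of $\C$ we can let $c_\ell$ tend to infinity, so that $H_\ell$ collapses onto $D$. On a curve the limit system may acquire poles along $D$. In section \ref{srem} we show that this is prevented by a single normal crossing of $H_\ell$ with each component onto which it collapses. The reason is that discs passing close to the crossing have small area.

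\section{Higgs bundles and the Kobayashi metric}\label{shiggs}

The method of this section is not new. The Higgs bundle is the one of \cite{VZ1}. The use of Ahlfors' maximum principle for iterated Kodaira--Spencer maps goes back to \cite{VZ2}, and it is developed in \cite{TY}, \cite{BPW} and \cite{Den}; for families of curves see also \cite{HLZ}. We need a version for every pluricanonical form, with a constant depending only on $n$, so we include a proof.

Let $f:V\to U$ be a smooth projective morphism of quasi-projective manifolds with connected fibres of dimension $n\geq1$. By Siu's invariance of plurigenera \cite{Siu}, $\sE=f_*\omega_{V/U}^\nu$ is locally free and compatible with base change. Assume that its rank $r$ is positive. The function
$$
I(s)=\int_{V_y}|s|^{2/\nu},\qquad s\in H^0(V_y,\omega_{V_y}^\nu),
$$
is continuous on the total space of $\sE$ and positive for $s\ne0$.

Let $\P\to U$ be the bundle of lines in $\sE$. Choose a generator $s$ of the tautological line bundle over a Zariski open dense subset $\P_0$. The equation $w^\nu=s$ in the total space of $\omega_{V/U}$ defines a covering of $V\times_U\P_0$, possibly reducible. Let $Z$ be a $\mu_\nu$-equivariant desingularization, projective over $\P_0$, and let $\psi:Z\to V$ be the induced map. Shrinking $\P_0$, we assume that $Z\to\P_0$ is smooth and that each fibre $Z_b$ is a desingularization of the covering defined by $s_b$. The section $w$ of $\psi^*\omega_{V/U}$ gives a relative $n$-form $\alpha$ on $Z$.

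Let $(\bigoplus E^{p,q},\theta)$ be the Higgs bundle of the primitive $n$-th cohomology of $Z\to\P_0$, for an invariant polarization. Then $\alpha$ is a section of $E^{n,0}$, and we scale the Hodge metric such that $\|\alpha\|^2=I(s)$. For the Chern connection $\nabla$ and a local holomorphic section $e$ of $E^{p,q}$, Griffiths' curvature formula (see \cite[\S7]{Sch}) says
\begin{align}
L_v\|e\|^2&=\|\nabla_ve\|^2+\|\theta_v^*e\|^2-\|\theta_ve\|^2,\label{gr1}\\
\|e\|^2\,L_v\log\|e\|^2&=\|(\nabla_ve)^\perp\|^2+\|\theta_v^*e\|^2-\|\theta_ve\|^2.\label{gr2}
\end{align}
Here $\perp$ denotes the component orthogonal to $e$.

\begin{lemma}\label{higgs}
Let $b\in\P_0$ lie over $y\in U$.
\begin{enumerate}
\item[i)] The value of $\theta_{v_1}\cdots\theta_{v_k}\alpha$ at $b$ only depends on the images of the $v_i$ in $T_{U,y}$. So $h_k(b,v)=\|\theta_v^k\alpha\|^2/\|\alpha\|^2$ is defined for $v\in T_{U,y}$.
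\item[ii)] For $v$ in a compact subset of $T_U$, the numbers $h_k(b,v)$ are bounded, independently of $b$.
\item[iii)] Each $v\in T_{U,y}$ has a lift $\tilde v\in T_{\P,b}$ with $(\nabla_{\tilde v}\alpha)^\perp=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $w$ defines maps $\psi^*(\Omega^p_V\otimes\omega_{V/U}^{-1})\to\Omega^p_Z$. They respect the filtrations by forms from the base, hence they commute with the edge morphisms (compare \cite[4.4, i)]{VZ1}). So, up to sign, $\theta_{v_1}\cdots\theta_{v_k}\alpha$ is the Dolbeault class of $w\cdot\psi^*\eta$, where $\eta$ represents the product of the Kodaira--Spencer classes in $H^k(V_y,\Omega_{V_y}^{n-k}\otimes\omega_{V_y}^{-1})$. This shows i).

For ii) fix a relative K\"ahler form $\omega_0$ on $V$ in the class of a polarization. A differentiable splitting of $T_V\to f^*T_U$ provides representatives $\eta$ which are uniformly bounded with respect to $\omega_0$. Let $\omega_1$ be a K\"ahler form representing the polarization of $Z_b$, and put $\omega_\epsilon=\psi^*\omega_0+\epsilon\omega_1$. The cup product with $[\omega_\epsilon]$ commutes with $\theta$ and annihilates $\alpha$. So $\theta_v^k\alpha$ is primitive for $\omega_\epsilon$ as well, and $\nu\|\theta_v^k\alpha\|^2$ is the square of the $L^2$-norm of its $\omega_\epsilon$-harmonic representative. Since $\omega_\epsilon\ge\psi^*\omega_0$,
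$$
\nu\|\theta_v^k\alpha\|^2\le\int_{Z_b}|w\,\psi^*\eta|^2_{\omega_\epsilon}\frac{\omega_\epsilon^n}{n!}
\le\sup_{V_y}\big(|s|^{2/\nu}_{\omega_0}|\eta|^2_{\omega_0}\big)\int_{Z_b}\frac{\omega_\epsilon^n}{n!}.
$$
For $\epsilon\to0$ the last integral tends to $\nu$ times the volume of $V_y$. The quotient $\sup|s|_{\omega_0}^{2/\nu}/I(s)$ is a continuous function on $\P$, which is proper over $U$, and ii) follows.

For iii) let $E_\chi\subset E^{n,0}_b$ be the $\mu_\nu$-eigenspace containing $\alpha$. For $\beta\in E_\chi$ the form $\beta\alpha^{\nu-1}$ is the pullback of a rational $\nu$-canonical form $s'$ on $V_y$ with $\int|s'|^2|s|^{2/\nu-2}<\infty$. So $s'$ is locally square integrable, hence regular, and $\dim(E_\chi)\le r$. It is therefore sufficient to show that the map
$$
T_{\P/U,b}\longrightarrow E_\chi/\C\alpha,\qquad u\longmapsto\nabla_u\alpha,
$$
is injective, for then it is bijective.

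Let a non-zero $u$ in the kernel be represented by $s+\tau s'$, and let $\alpha_\tau$ be the root of this form. Adding a multiple of $s$ to $s'$ we achieve $\nabla\alpha_\tau=0$ at $\tau=0$. By (\ref{gr1}) the smooth function $I(s+\tau s')$ has a non-positive Laplacian there. However, the integral over a small ball on which $ss'\ne0$ is smooth and strictly subharmonic in $\tau$, and the integral over its complement is subharmonic. This is a contradiction.
\end{proof}

\begin{proposition}\label{schwarz}
One has $h_k(b,v)\le(C_n|v|_U^2)^k$ for all $k$.
\end{proposition}

\begin{proof}
Put $r_k=n(n+1)-k(k-1)$ and $a_k=r_1\cdots r_k$. Then $r_k-r_{k+1}=2k$, $r_{n+1}=0$ and $a_k\le C_n^k$. Let $\gamma$ be a holomorphic map from a neighborhood of $\bar\Delta$ to $U$, with $\gamma(0)=y$. We have to show that $h_k(b,\gamma'(0))\le a_k$.

We pull everything back to $\Delta\times\P^{r-1}$, and we write $t$ for the coordinate on $\Delta$, $e_k=\theta_{\gamma'}^k\alpha$, $h_k=\|e_k\|^2/\|\alpha\|^2$ and $\rho=(1-|t|^2)^{-2}$. Choose a polynomial $P(t,s)$, homogeneous of some degree $d$ in $s$ and holomorphic near $\bar\Delta$, which vanishes outside of the preimage of $\P_0$ but not at $(0,b)$. Scaling $P$ we may assume that the function
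$$
\beta=\log|P(t,s)|^2-d\nu\log I(s)
$$
on $\Delta\times\P^{r-1}$ is non-positive. For $\epsilon>0$ and $1\le k\le n$ consider
$$
u_k=\frac1k\log\frac{h_k}{a_k}-\log\rho+\epsilon\beta .
$$
By \ref{higgs}, ii), these functions tend to $-\infty$ for $|t|\to1$ and along $P=0$. Unless all $h_k$ are zero, the maximum over all $k$ and all points is attained, say for the index $k$ at the point $b'$. Define $x>0$ by $h_k=a_k(x\rho)^k$ at $b'$. Then $h_j\le a_j(x\rho)^j$ at $b'$ for $0\le j\le n+1$.

Let $\tilde v$ be the lift of $\partial_t$ at $b'$ given by \ref{higgs}, iii). By (\ref{gr2}) one has $L_{\tilde v}\log\|\alpha\|^2\le0$, hence $L_{\tilde v}\beta\ge0$. By \ref{higgs}, i), $\theta_{\tilde v}e_j=e_{j+1}$, and in particular $\|\theta_{\tilde v}^*e_k\|\,\|e_{k-1}\|\ge\|e_k\|^2$. So (\ref{gr2}) gives
$$
L_{\tilde v}\log h_k\ge\frac{h_k}{h_{k-1}}-\frac{h_{k+1}}{h_k}\ge(r_k-r_{k+1})x\rho=2kx\rho .
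$$
As $L_{\tilde v}\log\rho=2\rho$ and $L_{\tilde v}u_k\le0$, we find $x\le1$. Hence all $u_j$ are non-positive everywhere. Evaluate at $(0,b)$ and let $\epsilon$ tend to zero.
\end{proof}

\section{Systems of seminorms}\label{ssys}

Let $Y$ be a projective manifold of dimension $d$ and let $\sL=\sA^{1/\nu}\in\Pic(Y)_\Q$. A hermitian form on $\sL\otimes\sF$ is given, in each local frame of $\sA$, by a hermitian form on $\sF$. The latter is multiplied by $|u|^{2/\nu}$ if the frame is multiplied by $u$.

\begin{definition}\label{sys}
An {\it $(n,\sL)$-system} on a connected open subset $W\subset Y$ consists of semi-positive hermitian forms $G_k$ on $\sL\otimes S^k(T_W)$, for $0\le k\le n$, with locally bounded measurable coefficients. We put $G_{n+1}=0$ and, in a local frame, $\phi=\log G_0$. We require $\phi$ to be locally integrable, and for all $v$:
\begin{enumerate}
\item[a)] $L_v\,G_k(\sigma)\ge-G_{k+1}(v\sigma)$ as distributions, for each local holomorphic section $\sigma$ of $S^k(T_W)$.
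\item[b)] $G_k(v^k)\le(C_n|v|_W^2)^kG_0$ almost everywhere.
\item[c)] $L_v\phi\ge-C_n|v|_W^2$ as distributions.
\end{enumerate}
If $W=Y\setminus S$ for a reduced divisor $S$, the system is called {\it tame} if for every $\epsilon>0$ each component of $S$ contains a smooth point of $S$ near which $\phi\le-\epsilon\log|z|+O(1)$. Here $z$ is a local equation of $S$.
\end{definition}

Numerically trivial sheaves carry flat hermitian metrics. So the existence of a tame system only depends on the numerical class of $\sL$.

By c), $\phi$ is locally the sum of a psh and a smooth function, and we always use this representative. Regularizing by convolution and using the upper semicontinuity of $|v|_W$, one sees that c) restricts to every holomorphic curve on which $\phi\not\equiv-\infty$.

\begin{lemma}\label{tame}
Consider a tame system on $Y\setminus S$ and a chart $\Delta^d\subset Y$ with coordinates $(z,y_2,\ldots,y_d)$, in which $S$ is given by $z=0$. Then for
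$$
\Psi=-\log(-\log|z|^2)-\sum\log(1-|y_i|^2)
$$
the function $\phi+C_n\Psi$ extends to a psh function on $\Delta^d$.
\end{lemma}

\begin{proof}
One has $L_v\Psi\ge|v|^2_{Y\setminus S}$, so $u=\phi+C_n\Psi$ is psh for $z\ne0$. The function $M(x,y)=\max_{|z|=e^{-x}}u(z,y)$ is convex in $x$. By Kiselman's minimum principle \cite{Kis},
$$
y\longmapsto\inf_{x>1}\,(M(x,y)-\epsilon'x)
$$
is psh or identically $-\infty$. Suppose that $\phi\le-\epsilon\log|z|+O(1)$ near one point of $\{z=0\}$, and let $\epsilon'>\epsilon$. Then the infimum is $-\infty$ on an open set, hence everywhere, and $M(x,y)-\epsilon'x$ is non-increasing in $x$ for all $y$. So the bound for $\phi$ holds near all points of $\{z=0\}$, with an arbitrarily small increase of $\epsilon$.

The smooth points of $S$ in a given component form a connected set. Using finite chains of charts we obtain the bound near each of them, for all $\epsilon>0$. Thus $M$ itself is non-increasing in $x$, and $u$ is locally bounded above.
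\end{proof}

Let $\Gamma\not\subset S$ be a smooth curve which avoids ${\rm Sing}(S)$. Since the Laplacian of $\Psi|_\Gamma$ has no atoms, \ref{tame} implies that either $\phi|_\Gamma\equiv-\infty$ or
\begin{equation}\label{curve}
\partial_z\bar\partial_z(\phi|_\Gamma)\ge-C_n|\partial_z|^2_{Y\setminus S}
\end{equation}
as distributions on all of $\Gamma$, including the points of $\Gamma\cap S$.

\begin{lemma}\label{limit}
Let $S$ and $S_1,S_2,\ldots$ be reduced divisors of bounded degree, such that each compact subset of $U=Y\setminus S$ lies in $U_j=Y\setminus S_j$ for $j\gg0$. Let $(G_{k,j})$ be tame $(n,\sL)$-systems on the $U_j$. Then, after multiplying them by positive constants and passing to a subsequence, the $\phi_j$ are locally uniformly bounded above on $U$, and they converge almost everywhere to the function $\phi$ of an $(n,\sL)$-system on $U$.
\end{lemma}

\begin{proof}
Subtracting the weight of a smooth metric on $\sL$ turns $\phi_j$ into a global function $\varphi_j$. Fix a closed ball $K\subset U$ and normalize such that $\sup_K\varphi_j=0$.

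Given $y_0\in U$, choose a smooth complete intersection curve $\Gamma_0$ through $y_0$ and an interior point of $K$. Every point $y$ close to $y_0$ lies on a small deformation $\Gamma$ of $\Gamma_0$ which avoids ${\rm Sing}(S_j)$. If $\varphi_j(y)>-\infty$, then by (\ref{curve}) one has $dd^c\varphi_j\ge-\mu$ on $\Gamma$. Here $\mu\geq0$ is the sum of a bounded form and a fixed multiple of the area form in $U_j$. Its density is bounded near $y_0$. Its mass is bounded as well, by the Gau\ss--Bonnet formula for $\Gamma\setminus S_j$.

Let $\tau$ be a smooth probability measure on $\Gamma$ with support in $K$, and let $g\ge0$ be a Green function for $\tau$, both depending continuously on $\Gamma$. Then
$$
\varphi_j(y)\le\int_\Gamma\varphi_j\,\tau+\int_\Gamma g(y,\cdot)\,\mu
$$
is bounded above, independently of $j$ and $y$.

On compact subsets of $U$ the Levi forms of the $\varphi_j$ are uniformly bounded below. By the compactness theorem for psh functions, and by the normalization, a subsequence converges in $L^1_{\rm loc}$ and almost everywhere. By \ref{sys}, b), the $G_{k,j}$ are locally uniformly bounded, so we may assume that they converge weakly. The conditions a), b) and c) hold for the limit on each relatively compact open subset $W$ of $U$. As $W$ exhausts $U$, the lengths $|v|_W$ decrease to $|v|_U$.
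\end{proof}

The limit in \ref{limit} need not be tame. Before we turn to this question we relate systems to families and to differential forms.

\begin{definition}\label{logsec}
Let $f:V\to U=Y\setminus S$ be smooth and projective, with connected fibres. A non-zero section $s$ of $\omega_{V/U}^\nu\otimes f^*\sA^{-1}$ is {\it logarithmic} if near a general point of each component of $S$ the function $I(s)$ is bounded by a power of $|\log|z||$, and if the same holds for all conjugates of $(f,\sA,s)$ under $\Aut(\C)$. Its {\it class} is $\sL=\sA^{1/\nu}$.
\end{definition}

The next lemma is a form of the positivity results used in \cite[\S3]{VZ1}.

\begin{lemma}\label{pos}
Let $f:V\to Y\setminus S$ be a family, for any reduced divisor $S$.
\begin{enumerate}
\item[i)] If $\Var(f)=\dim(Y)$, then $f$ has a logarithmic section of ample class.
\item[ii)] Some fibre power of $f$ has a logarithmic section whose class $\sL$ satisfies $\kappa(\sL)\ge\Var(f)$.
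\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi:Y'\to Y$ be a normal cyclic covering of sufficiently divisible degree $e$, totally ramified along $S$. By \cite{KKMS}, after removing an invariant subset of codimension two from $Y'$, the pullback of $f$ has a semi-stable model $f':X'\to Y'$. Pluricanonical forms are birational invariants, so the Galois group acts on $\sE'_\nu=f'_*\omega^\nu_{X'/Y'}$. Integration in local coordinates with $z=x_0\cdots x_i$ shows that $I(s)=O(|\log|z||^n)$ for local sections $s$ of $\sE'_\nu$.

By Kawamata \cite[1.1]{Kaw} one has $\kappa(\det(\sE'_\nu))\ge\Var(f)$ for some $\nu$. If $\Var(f)=\dim(Y)$, then some $\sE'_\nu$ is big, by \cite[3.5]{Vie}.

So in i), given an ample sheaf $\sA$, there is a non-zero composite
$$
\psi^*\sA\longrightarrow S^\eta(\sE'_\nu)\longrightarrow\sE'_{\nu\eta}.
$$
The product of its Galois conjugates is non-zero and invariant. It descends to a section of $\omega_{V/U}^{\nu\eta e}\otimes f^*\sA^{-e}$.

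In ii) one has $\det(\sE'_\nu)^e=\psi^*\sA$, equivariantly, for some $\sA$ on $Y$. For a local basis $s_1,\ldots,s_r$ of $\sE'_\nu$ consider the form $\det(s_i(x_j))^e$ on the $r$-th fibre power. These forms define a non-zero section $s$ of class $\sA^{1/\nu e}$, and $I(s)\le{\rm const}\cdot\prod I(s_i)$.

Both constructions are algebraic, so the estimates also hold for all conjugates.
\end{proof}

\begin{proposition}\label{exist}
Let $s$ be a logarithmic section of class $\sL$, for a morphism $f:V\to U=Y\setminus S$ of relative dimension $n$. Then $U$ carries a tame $(n,\sL)$-system with $G_0=I(s)$.
\end{proposition}

\begin{proof}
We use the notations of section \ref{shiggs}. Let $U'\subset U$ be a dense affine open set on which $\sA$ is trivial and on which $s$, as a section of $\sE$, has no zeros. Choose a section $s'$ of $\sE|_{U'}$ whose class at some point lies in $\P_0$. For small $\tau\ne0$ the section $s_\tau=s+\tau s'$ maps a Zariski open dense subset of $U'$ to $\P_0$. On this subset define
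$$
G_k^\tau(v_1\cdots v_k)=\|\theta_{v_1}\cdots\theta_{v_k}\alpha_\tau\|^2,
$$
for a local root $\alpha_\tau$ of $s_\tau$; more precisely, $G_k^\tau$ is the pullback of the Hodge metric to $S^k(T_U)$. Then \ref{sys}, a), follows from (\ref{gr1}). Conditions b) and c), with the lengths $|v|_U$, follow from \ref{schwarz} and (\ref{gr2}).

These inequalities extend across any proper analytic subset near which $G_0$ is locally bounded. In fact, by b) all $G_k$ are then locally bounded. After adding a large multiple of $\sum|y_i|^2$, the functions $G_k(\sigma)$ and $\phi$ are psh and bounded above. So they have psh extensions, whose Levi forms put non-negative mass on the subset.

Hence the inequalities for $G_k^\tau$ hold on $U'$. As $\tau\to0$ the functions $G_0^\tau$ converge locally uniformly to $I(s)>0$, and we take for $G_k$ a weak limit of the $G_k^\tau$. By the same extension argument the inequalities for the $G_k$ hold on $U$. Tameness is clear from \ref{logsec}.
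\end{proof}

The proof of the following converse adapts to degenerate forms the argument by which weak positivity is deduced from a singular metric in \cite{PT}.

\begin{proposition}\label{sheaf}
Let $D$ be a reduced simple normal crossing divisor. If $Y\setminus D$ carries a tame $(n,\sL)$-system, then for some $0\le m\le n$ there is a subsheaf $\sP\subset S^m(\Omega^1_Y(\log D))$ with $\sP\succeq\sL$.
\end{proposition}

\begin{proof}
Let $m$ be the largest index for which $G=G_m$ is not zero almost everywhere, and put $\sF=S^m(\Omega^1_Y(\log D))$. By \ref{sys}, a), $G(\sigma)$ is psh for every holomorphic section $\sigma$. Replacing $\sigma$ by $e^u\sigma$, for holomorphic functions $u$, one sees that $\log G(\sigma)$ is psh too. The convolutions of $G$ in a local frame have the same property. They decrease to a representative of $G$ for which $\log G$ is psh on the total space of $\sF^\vee$ over $Y\setminus D$.

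Near a smooth point of $D$ logarithmic vector fields have bounded Kobayashi length. By \ref{sys}, b), and \ref{tame}, $G$ grows at most like a power of $|\log|z||$. So $\log G$ extends as a psh function over the smooth points of $D$, and then over the remaining set of codimension two.

Let $\pi:\P\to Y$ be the bundle of lines in $\sF^\vee$. Then $\log G$ is the weight of a singular metric $h$ of semi-positive curvature on $\sO_\P(1)\otimes\pi^*\sL^{-1}$. For $y\notin D$ let $P_y\subset\sF_y$ be the annihilator of the kernel of $G_y$. Let $\rho\ge1$ be the maximal dimension of $P_y$, attained at $y_0$.

A polynomial $p\in S^a(\sF_y)$ is square integrable on $\pi^{-1}(y)$ with respect to $h^{a+\rho-1}$ exactly if it vanishes of order at least $a+\rho-\dim(P_y)$ along the kernel. For $\dim(P_y)=\rho$ this means $p\in S^a(P_y)$, and otherwise it means $p=0$.

For $\sL^a$ invertible and $\sA$ ample put $\sM_a=\sO_\P(a)\otimes\pi^*(\sL^{-a}\otimes\sA)$. If $r$ is the rank of $\sF$, then $\sM_a\otimes\omega_\P^{-1}$ is the product of $(\sO_\P(1)\otimes\pi^*\sL^{-1})^{a+\rho-1}$ and
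$$
\sO_\P(r-\rho+1)\otimes\pi^*(\sA\otimes\sL^{\rho-1}\otimes\det(\sF)^{-1}\otimes\omega_Y^{-1}).
$$
The second factor does not depend on $a$. For suitable $\sA$ it is the product of an ample sheaf with the pullback of any prescribed sheaf on $Y$. So there is one $\sA$ for which the Ohsawa--Takegoshi--Manivel theorem (see \cite[Ch.~13]{Dem}) applies for all $a$: each section of $\sM_a$ on $\pi^{-1}(y_0)$ which is square integrable for $h^{a+\rho-1}$ extends to such a section on $\P$. By Fubini's theorem these extensions take values in $S^a(P_y)$ for almost all $y$.

In the same way, for $a=1$, one finds sections of $\sF\otimes\sA$ which span $P_{y_0}$ and take values in $P_y$ for almost all $y$. They generically generate a saturated subsheaf $\sP\otimes\sA$ of rank $\rho$, and the fibre of $\sP$ is $P_y$ for almost all $y$. So the sections constructed above lie in $S^a(\sP)\otimes\sL^{-a}\otimes\sA$. As they span $S^a(P_{y_0})$, they generate this sheaf generically.
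\end{proof}

\section{Collapsing a divisor and the proof of \ref{main}}\label{srem}

\begin{proposition}\label{remove}
Let $S$ be a reduced divisor in $Y$ and let $g$ be a non-constant regular function on $U=Y\setminus S$. Assume that each component of the polar divisor of $g$ contains a point with local coordinates $(z,w,y)$, centered there, such that $S=\{z=0\}$ and $g=w/z^a$. If
$$
U_j=U\setminus g^{-1}(c_j)
$$
carries a tame $(n,\sL)$-system for a sequence $c_j\to\infty$, then so does $U$.
\end{proposition}

\begin{proof}
Lemma \ref{limit} provides a limit system on $U$, and we have to show that it is tame.

Consider first a component of $S$ along which $g$ has no pole. At a general point of it choose a chart as in \ref{tame} on which $g$ is bounded. For $j\gg0$ the functions $\phi_j+C_n\Psi$ are psh on $\Delta^d$. They are uniformly bounded above for $|z|=\frac12$ and $|y_i|\le\frac12$, hence also for $|z|\le\frac12$. So $\phi\le O(1)-C_n\Psi$ there.

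For a polar component we use the given coordinates. Rescaling them and $g$, we may assume that they are defined on $\Delta^d$. Then
$$
U_j\cap\Delta^d=\{z\ne0,\ w\ne c_jz^a\}.
$$
Fix a small $\delta>0$. For $0<|w|<\delta^2$ and $|y_i|<\frac12$ consider the disc
$$
B=\{|z|\le\delta\}\times\{(w,y)\}.
$$
For $j\gg0$ it meets the boundary of $U_j$ in $a+1$ smooth points.

\begin{claim}\label{area}
For $j\gg0$ the area of $B$ in $U_j$ is at most $C/|\log\delta|$, where $C$ only depends on $a$.
\end{claim}

Put $\zeta=c_j^{1/a}z$. For fixed $y$, the map $(\zeta,w)\mapsto(2\zeta,\,2(w-\zeta^a))$ identifies the subset
$$
\{0<|\zeta|<\tfrac12,\ 0<|w-\zeta^a|<\tfrac12\}
$$
of $U_j$ with $\Delta^*\times\Delta^*$. This subset contains the part $|\zeta|^a\le\delta$ of $B\cap U_j$. The first projection maps that part injectively into the disc of radius $2\delta^{1/a}$. The second one maps it with degree at most $a$ into the disc of radius $4\delta$. The disc of radius $R$ has area $\pi/|\log R^2|$ in $\Delta^*$, so this part of $B$ has area $O(1/|\log\delta|)$.

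The rest of $B$ lies in the annulus $\{|\zeta|^a>\delta^2,\ |z|<1\}\times\{(w,y)\}$, which is contained in $U_j$. If $x$ is the distance from $\log z$ to the boundary of the strip covering the annulus, then $|\partial_z|_{U_j}\le1/(x|z|)$. On the part in question $x\ge|\log\delta|/a$. So its area is at most $4\pi a/|\log\delta|$, and \ref{area} is proved.

\medskip
Let $\mu_j$ be the measure $\frac2\pi C_n|\partial_z|^2_{U_j}\,d\lambda$ on $B$. By \ref{area} its mass is at most some $\epsilon=\epsilon(\delta)$, which tends to zero with $\delta$. Its potential
$$
q_j(z)=\int_B\log|z-z'|\,d\mu_j(z')
$$
is non-positive. By (\ref{curve}) the function $\phi_j+q_j$ is subharmonic on $B$, or identically $-\infty$. The circles $\partial B$ lie in a fixed compact subset of $U$, so the maximum principle gives $\phi_j\le C'-q_j$ on $B$, with $C'$ independent of $j$, $w$ and $y$.

Fix $z\ne0$. For $j\gg0$ one has $|\partial_z|_{U_j}\le4/|z|$ at all points $z'$ with $|z'-z|\le|z|/2$. Therefore
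$$
-q_j(z)\le\epsilon\log\frac2{|z|}+\int_B\log^+\frac{|z|}{2|z-z'|}\,d\mu_j(z')\le-\epsilon\log|z|+C'',
$$
with $C''$ independent of $z$. In the limit we obtain $\phi\le-\epsilon\log|z|+O(1)$ near the points $(0,w,y)$. Since $\delta$ was arbitrary, the limit system is tame.
\end{proof}

\begin{corollary}\label{removeall}
Under the assumptions \ref{ass} suppose that $Y\setminus S_c$ carries a tame $(n,\sL)$-system for every tuple $c$ which is algebraically independent over $k$. Then $Y\setminus D$ carries one.
\end{corollary}

\begin{proof}
Fix algebraically independent $c_1,\ldots,c_{\ell-1}$ and put
$$
S=D+H_1+\cdots+H_{\ell-1}.
$$
Let $c_\ell$ be transcendental over $k(c_1,\ldots,c_{\ell-1})$. By \ref{ass} each polar component of $g_\ell$ contains a point of $H_\ell$ with coordinates in which $S=\{z=0\}$ and $g_\ell-c_\ell=w'/z^a$. Then $g_\ell=w/z^a$ for the coordinate $w=w'+c_\ell z^a$. There are such values $c_\ell$ of arbitrarily large absolute value, so by \ref{remove} there is a tame system on $Y\setminus S$. The corollary follows by induction on $\ell$.
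\end{proof}

\begin{proof}[Proof of \ref{main}]
By \ref{pos} we have a logarithmic section of class $\sL$ for a morphism of some relative dimension $n'$ over $Y\setminus S_c$. In i), $n'=n$ and $\sL$ is ample. In ii), $\kappa(\sL)\ge\Var(f)$.

Given another algebraically independent tuple $c'$, choose $\sigma\in\Aut(\C/k)$ with $\sigma(c)=c'$. Conjugation by $\sigma$ gives a morphism over $Y\setminus S_{c'}$ with a logarithmic section of class $\sL^\sigma$. The N\'eron--Severi group of $Y$ is defined over $k$, so $\sL^\sigma$ is numerically equivalent to $\sL$. By \ref{exist}, $Y\setminus S_{c'}$ carries a tame $(n',\sL)$-system. By \ref{removeall} the same holds for $Y\setminus D$, and \ref{sheaf} gives $\sP\subset S^m(\Omega^1_Y(\log D))$ with $\sP\succeq\sL$ and $m\le n'$. In i) the sheaf $\sP$ is big, which forces $m>0$.
\end{proof}

\section{Open subsets of toric and abelian varieties}\label{stor}

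\begin{proof}[Proof of \ref{B}]
Choose bases $\sigma_{i0},\sigma_{i1},\ldots$ of the linear systems over a countable field of definition $k_0$, such that the zeros of $\sigma_{i0}$ lie in $D$. Then $H_i$ has an equation
$$
\sum_{j>0}b_{ij}\sigma_{ij}=c_i\sigma_{i0},
$$
where the $b_{ij}$ and $c_i$ are algebraically independent over $k_0$. By Bertini's theorem, and since $N\ge2$, the assumptions \ref{ass} hold for $g_i=\sum_j b_{ij}\sigma_{ij}/\sigma_{i0}$ and the algebraic closure $k$ of $k_0(b_{ij})$.

Write $\Omega=\Omega^1_Y(\log D)$, and let $\xi$ be the tautological class on $\pi:\P(\Omega)\to Y$. By \ref{main}, ii), the class $m\xi-\pi^*\sL$ is pseudo-effective for some $m\geq0$ and some $\sL$ with $\kappa(\sL)\ge\Var(f)$. Since $\Omega^1_Y(\log D_0)$ is trivial, there is an exact sequence
$$
0\longrightarrow\sO_Y^{N}\longrightarrow\Omega\longrightarrow\bigoplus_{i=1}^q\sO_{S_i}\longrightarrow0 .
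$$
On every smooth curve mapping to $Y$ it presents $\Omega$ as an extension of two globally generated sheaves. Hence $\xi$ is nef. It also computes the Segre classes:
$$
\sum_{j\geq0}\pi_*(\xi^{N-1+j})=\prod_{i=1}^q(1+S_i).
$$

Let $A$ be the pullback of an ample class on $Y$, and let $j\geq0$ be the largest number with $\xi^{N-1+j}A^{N-j}>0$. Then $j\le q<N$. If $\sL$ were big, $m\xi-\epsilon A$ would be pseudo-effective for some $\epsilon>0$. But its product with the nef classes $\xi^{N-1+j}A^{N-1-j}$ is negative. This shows a).

For b) we use
$$
0\le(m\xi-\pi^*\sL)\cdot\xi^{N-1+q}A^{N-1-q}=-\sL\cdot S_1\cdots S_q\cdot A^{N-1-q}.
$$
If the $S_i$ are ample, this implies $\kappa(\sL)\le0$.
\end{proof}

\begin{proof}[Proof of \ref{C}]
Let $D$ be the hyperplane at infinity in $Y=\P^N$. Then $\Omega^1_Y(\log D)=\sO(-1)^N$. So a subsheaf $\sP$ of one of its symmetric powers can satisfy $\sP\succeq\sL$ only if $\deg(\sL)\le0$.

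For very general $c$ the divisor $S_c$ has normal crossings: on $\C^N$ by generic smoothness, and along $D$ by the assumption on the leading forms. So a) follows from \ref{main}, ii).

For b) we use that the closure of the moduli scheme $M_h$ in the moduli space of stable varieties is projective, and that for some $\nu$ the sheaves $\det(f_*\omega^\nu)$ define an ample $\Q$-line bundle on it (see \cite{Kol} and \cite{Fuj}). Apply the construction in \ref{pos}, ii), with this $\nu$, to a non-isotrivial family over $U_c$. Restriction to a general line shows that $\deg(\sL)\ge\epsilon$, where the rational number $\epsilon>0$ only depends on $h$. The relative dimension $n'$ of the fibre power also depends only on $h$. Multiplying the system from \ref{exist} by a power of the absolute value of an equation for $D$, one obtains a tame $(n',\sO(\epsilon))$-system on $U_c$.

By \ref{sheaf} there is no such system on $\C^N$. By \ref{remove} there is none on $\{g_1\ne c_1\}$ for large $|c_1|$. For such a $c_1$ there is none on $\{g_1\ne c_1,\ g_2\ne c_2\}$ for large $|c_2|$, and so on. In the $i$-th step, the coordinates required in \ref{remove} exist at a general zero in $D$ of the leading form of $g_i$.
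\end{proof}

\section{Complete intersections}\label{sci}

\begin{proof}[Proof of \ref{A}]
Write $d=\dim(Y)\ge2$ and $d_i=\deg(H_i)$. Assume that there is a non-isotrivial family over $U$. By \ref{pos}, ii), we find a logarithmic section whose class $\sL$ has positive Kodaira dimension.

We may assume that $\sL=\sO_Y(\epsilon)$ with $\epsilon>0$. To see this, let $K$ be the field generated over $\Q$ by the coefficients of the $H_i$. The universal complete intersection is a vector bundle over $\P^N$, so $\Pic(Y_K)$ is generated by $\sO(1)$. Since $H^1(Y,\sO_Y)=0$, the class $\sL$ is defined over a finite extension of $K$, and the product of its conjugates is a positive multiple of $\sO_Y(1)$. We extend the corresponding embeddings to automorphisms of $\C$, and take the fibre product of the conjugate morphisms, with the product of the conjugate sections.

Conjugating again and using \ref{exist}, we obtain a tame $(n,\sO(\epsilon))$-system on $U$ for every algebraically independent choice of the coefficients, with fixed $n$ and $\epsilon$. Those choices are dense in the classical topology.

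\begin{claim}\label{down}
Let $\Sigma=\Sigma_1+\cdots+\Sigma_\ell$ be any simple normal crossing divisor in $\P^d$, with $\Sigma_i$ smooth of degree $d_i$. Then $\P^d\setminus\Sigma$ carries a tame $(n,\sO(\epsilon))$-system.
\end{claim}

Let $s_i(y_0,\ldots,y_d)$ be an equation of $\Sigma_i$. On $\P^N$ we use the coordinates $y_0,\ldots,y_d,x_{r+1},\ldots,x_\ell$ and the special equations
$$
s_i=0\quad(i\le r),\qquad x_i^{d_i}=s_i\quad(i>r).
$$
The resulting complete intersection $Y_\infty$ is smooth. Its projection to $\P^d$ is finite, and \'etale outside of $\Sigma$. Approximate these equations by algebraically independent ones, defining $U_j\subset Y_j$. For $j\gg0$ the projection $\pi_j:Y_j\to\P^d$ is finite. Let $T_j$ be the union of its branch divisor and of $\pi_j(Y_j\setminus U_j)$. The $T_j$ have bounded degree, and each compact subset of $\P^d\setminus\Sigma$ misses $T_j$ for $j\gg0$.

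Over $\P^d\setminus T_j$ let $G_{k,j}^\flat$ be the sum of the forms $G_{k,j}$ over the sheets of $\pi_j$. Unramified coverings preserve the Kobayashi length. So a) and b) in \ref{sys} hold for the sum. Condition c) holds as well, since $\log\sum e^{u_i}$ is subharmonic whenever the $u_i$ are. By \ref{tame} this system is tame. Hence \ref{limit} gives a limit system on $\P^d\setminus\Sigma$. After the normalization made there, the functions $\phi_j\le\phi_j^\flat\circ\pi_j$ are uniformly bounded above over compact subsets of $\P^d\setminus\Sigma$.

It remains to verify that the limit is tame. Consider a point of $Y_\infty$ over a general point of $\Sigma_i$. Near this point we choose coordinates $(z,y)\in\Delta^d$ on the $Y_j$, converging to coordinates on $Y_\infty$. Here $z$ is an equation of the $i$-th boundary component if $i\le r$, and of $x_i=0$ if $i>r$. In both cases $\phi_j+C_n\Psi$ is psh on $\Delta^d$ and uniformly bounded above for $|z|=\frac12$ and small $y$. By the maximum principle the bound also holds for $|z|\le\frac12$. Summing over the sheets, we find that $G_0$ grows in the limit at most like a power of $|\log|s_i||$. This proves \ref{down}.

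\medskip
Now choose polynomials $g_i$ of degree $d_i$ on $\C^d$ as in \ref{C}, and let $D$ be the hyperplane at infinity. For all very general $c$ the system in \ref{down} restricts to a tame $(n,\sO(\epsilon))$-system on $\P^d\setminus S_c$. By \ref{removeall} and \ref{sheaf} some $S^m(\Omega^1_{\P^d}(\log D))$ has a big subsheaf. This is impossible for a direct sum of copies of $\sO(-m)$.
\end{proof}

\end{document}
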